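\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[numbers,square,sort&compress]{natbib}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline\Omega}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\F}{\mathcal F}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
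\newcommand{\dv}{\operatorname{div}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\d}{\,\mathrm d}

\title{\bfseries Morse functions and the degree of singular $N$-mean field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Ahmedou, Hu, Wang and Zhang for the Leray--Schauder degree of the singular Dirichlet $N$-mean field equation. It covers every dimension $N\ge2$, all exponents greater than $-1$ and all nonresonant parameters. The weight is multiplied by $e^{-t\phi}$, where $\phi$ is a Morse function and $t$ is large. The generating series of the degree then factors over the critical points of $\phi$. The factors are found from the Pohozaev identity and by cancelling pairs of critical points. The argument does not involve energy sublevels and assumes no earlier degree formula.
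\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Fix $N\ge2$, a smooth bounded domain $\Om\subset\R^N$, and a possibly empty set $P$ of distinct points $p_1,\dots,p_m\in\Om$. This paper concerns the problem
\be\label{maineq}
\left\{\begin{aligned}
&-\Delta_Nu=\rho\frac{He^u}{\int_\Om He^u\d x}&&\text{in }\Om,\\
&u=0&&\text{on }\pa\Om,
\end{aligned}\right.
\ee
with $\Delta_Nu=\dv(|\nabla u|^{N-2}\nabla u)$, a parameter $\rho>0$, and a weight of the form
\be\label{eq:weight}
H(x)=h(x)\prod_{i=1}^m|x-p_i|^{N\al_i},\qquad h\in C^1(\bOm),\quad \min_{\bOm}h>0,\quad \al_i>-1.
\ee
The planar equation describes, among other things, equilibria of point vortices \cite{CLMP92}. Solutions can concentrate only when $\rho$ approaches a discrete set of values. Between these values the Leray--Schauder degree is constant, and a nonzero degree produces a solution.

For $N=2$, Li \cite{L99} proposed to find the degree from its jumps. Chen--Lin \cite{CL02,CL03,CL15} did so by means of sharp estimates for concentrating solutions. Malchiodi \cite{M08} gave another derivation in the regular case, through the topology of energy sublevels. For $N>2$ the operator is nonlinear and degenerate, and there is no Green representation. Esposito--Morlando \cite{EM15} proved mass quantization and compactness for regular weights. Ahmedou--Tang--Wang \cite{ATW26} computed the degree for $\al_i\le0$. They express it through the Euler characteristic of low sublevels, and identify these sublevels with weighted barycenter spaces.

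Ahmedou--Hu--Wang--Zhang \cite{AHWZ26} then obtained the formula for arbitrary exponents and found that it depends on the parity of $N$. Their proof takes the results of \cite{ATW26} as input. It adds an entropy duality, a compactness theory on domains with shrinking holes, and a \v Cech-type comparison of sublevels under annular cuts. Two questions arise.
\begin{enumerate}[label=\textup{(Q\arabic*)},leftmargin=3.2em,itemsep=2pt,topsep=4pt]
\item Does the formula follow directly from mass quantization and the basic properties of the degree?
\item Can the Euler characteristic and the parity of $N$ be traced to a single source?
\end{enumerate}
We answer both affirmatively. The common source is the Poincar\'e--Hopf theorem.

We keep the notation of \cite{AHWZ26}. Let $S_N=|\mathbb S^{N-1}|$ and
\[
c_N=S_N\Big(\frac{N^2}{N-1}\Big)^{N-1},\qquad \beta_i=(1+\al_i)^{N-1},\qquad \beta_I=\sum_{i\in I}\beta_i,\qquad r=\frac{\rho}{c_N}.
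\]
Put $I_\pm=\{i:\pm\al_i>0\}$ and $\N_0=\N\cup\{0\}$. The parameter $\rho$ is \emph{nonresonant} if it lies outside
\[
\Sigma_H=c_N\{\ell+\beta_I:\ \ell\in\N_0,\ I\subset\{1,\dots,m\},\ \ell+|I|>0\}.
\]
Let $E=W^{1,N}_0(\Om)$, with norm $\norm{\nabla u}_{L^N}$, and let $G=(-\Delta_N)^{-1}:E^*\to E$. Set
\[
M(u)=\int_\Om He^u\d x,\qquad K_{\rho,H}(u)=G\Big(\frac{\rho He^u}{M(u)}\Big),\qquad d_\rho(\Om,H)=\deg(\Id-K_{\rho,H},B^E_R,0),
\]
where $B_R^E$ is a ball in $E$ that contains all solutions of \eqref{maineq}. Such a ball exists for nonresonant $\rho$, by Theorem~\ref{thm:compact} below. Binomial coefficients may have negative upper entries, and $\chi(\Om)$ is the Euler characteristic. Points with $\al_i=0$ do not affect $H$ and are discarded in the statement.

\begin{thm}[{\cite[Theorem~1.1]{AHWZ26}}]\label{thm:degree}
Let $H$ satisfy \eqref{eq:weight} and let $\rho>0$ be nonresonant. For even $N$,
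\be\label{eq:even}
d_\rho(\Om,H)=\sum_{\substack{I\subset\{1,\dots,m\},\ \ell\in\N_0\\ \beta_I+\ell<r}}(-1)^{|I|+\ell}\binom{\chi(\Om)-m}{\ell}.
\ee
For odd $N$,
\be\label{eq:odd}
d_\rho(\Om,H)=\sum_{\substack{I\subset I_-,\ J\subset I_+\\ k,\ell\in\N_0,\ k\le|I_+|-|J|\\ \beta_I+k+\ell+\sum_{j\in J}\min\{\beta_j,2\}<r}}(-1)^{|I|+k+\ell}\,2^k\binom{|I_+|-|J|}{k}\binom{\chi(\Om)-m}{\ell}.
\ee
\end{thm}

\begin{rem}
Both formulas say that $d_\rho(\Om,H)$ is the sum of the coefficients of the powers $z^s$, $s<r$, in
\be\label{eq:series}
(1-z)^{\chi(\Om)-m}\prod_{i=1}^mg_{\al_i}(z),
\ee
where, with $\beta=(1+\al)^{N-1}$,
\be\label{eq:g}
g_\al(z)=\begin{cases}1-z^\beta&\text{if $N$ is even or }\al\le0,\\ 1-2z+z^{\min\{\beta,2\}}&\text{if $N$ is odd and }\al>0.\end{cases}
\ee
We prove the theorem in this form. The separate existence criterion of \cite{AHWZ26}, which is stated in terms of barycenters, is not considered here.
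\end{rem}

The main steps are as follows. We replace $\rho/M(u)$ by a small constant $\lam$. The solutions with bounded mass then fall into groups according to their almost quantized mass $c_Ns$. The fixed point indices of these groups are the coefficients of a series $Z$, and the degree is their sum over $s<r$.

Since $Z$ does not depend on $h$, we may replace $H$ by $He^{-t\phi}$. For large $t$, the Pohozaev identity confines concentration to small neighborhoods of the critical points of $\phi$. An obstacle problem decouples these neighborhoods, so $Z$ is a product of one factor for each critical point.

A minimum away from $P$ contributes $1-z$, because the regular equation on a ball has no solution for $r>1$. Critical points of consecutive indices can be cancelled, so their factors are inverse to each other. Hence a critical point of index $k$ contributes $(1-z)^{(-1)^k}$, and the exponents add up to $\chi(\Om)$.

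Finally, we place a positive singularity at a maximum of $\phi$. Below the mass $c_N\beta_i$ its exponent can be increased freely, until nothing concentrates near it. The singularity thus deletes the factor of a critical point of index $N$. This is where the parity enters.

Several ingredients come from earlier work. The passage to a small constant coefficient, the multiplication of indices over disjoint domains, and the nonexistence argument on the ball appear in \cite[Lemma~4.5, Proposition~4.4 and Lemma~4.7]{AHWZ26}. Quantization through the Pohozaev identity follows \cite{L99,EM15}. The closest method is that of Hu--Wang--Zhang \cite{HWZ26} for Toda systems on surfaces. They also fix the coefficients, localize, and multiply local series, and they recover the Chen--Lin formula in the scalar case. We claim no novelty for this general scheme. Their decoupling is a homotopy of Green kernels, which is not available for $N>2$, and the obstacle problem takes its place. Localizing with $e^{-t\phi}$ is in the spirit of Witten \cite{W82}, and the cancellation of critical points is classical \cite{Mi65h}.

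No result of \cite{AHWZ26,ATW26,EM15,HWZ26} is assumed. In particular, we prove the compactness theorem, by an argument that avoids the theory of solutions with measure data. Section~\ref{sec:2} contains this analysis. Section~\ref{sec:3} constructs the series and proves the product formula. Section~\ref{sec:4} computes the factor of a positive singularity and concludes.

\section{Compactness and concentration of solutions}\label{sec:2}

\subsection{Basic estimates and the Pohozaev identity}

Functions in $E$ are extended by zero, $\nu$ is the outward normal, and $B_R=B_R(0)$. From now on zero exponents are allowed. We write $\al(p)=\al_i$ if $p=p_i$, and $\al(p)=0$ if $p\notin P$. The points $p_i$ never move. Weights are said to converge if the factors $h$ converge in $C^1(\bOm)$ to a positive function and the exponents converge in $(-1,\infty)$. Paths and compact families of weights refer to this convergence. For such a family we fix $\kappa>1$ with $\kappa\al_i>-1$, depending only on a lower bound for the exponents. The weights are then bounded in $L^\kappa(\Om)$.

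By Trudinger's inequality \cite{Tr67}, $e^u$ is bounded in every $L^b(\Om)$, $b<\infty$, on bounded subsets of $E$. Hence $u_j\weak u$ in $E$ and $H_j\to H$ imply $H_je^{u_j}\to He^u$ in some $L^b(\Om)$, $b>1$, and so in $E^*$. The monotonicity inequality
\be\label{eq:mono}
\langle\Delta_Nw-\Delta_Nu,\,u-w\rangle\ge C_N^{-1}\norm{u-w}_E^N
\ee
makes $G$ continuous. Thus $K_{\rho,H}$ is a compact map.

We use three classical results on the $N$-Laplacian.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3.2em,itemsep=2pt,topsep=4pt]
\item\label{R1} If $w\in W^{1,N}(B_1)$ and $-\Delta_Nw\le g$ with $0\le g\in L^\kappa(B_1)$, then
\[
\operatorname*{ess\,sup}_{B_{1/2}}w\le C(N,\kappa)\big(\norm{w^+}_{L^1(B_1)}+\norm g_{L^\kappa(B_1)}^{1/(N-1)}\big).
\]
See \cite{S64} and \cite[Chapter~3]{MZ97}.
\item\label{R2} Bounded solutions of $-\Delta_Nw=g$ with bounded $g$ satisfy local $C^{1,\gamma}$ estimates for some $\gamma>0$. These hold in the interior and up to any smooth part of the boundary on which $w=0$ \cite{D83,To84,Lb88}.
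\item\label{R3} If $U\ge0$ is $N$-harmonic in $B_R\setminus\{0\}$, then there is $a\ge0$ such that $|x|\nabla U(x)+ax/|x|\to0$ as $x\to0$. See \cite{S64} and \cite[Theorem~1.1]{KV86}.
\end{enumerate}

The decoupling in Section~\ref{sec:3} requires a class slightly larger than that of solutions. Let $D$ be either $\Om$ or a finite union of open balls with disjoint closures contained in $\Om$. We call $u\in E$ a \emph{$D$-solution}, with coefficient $\lam>0$ and weight $H$, if
\[
u\ge0,\qquad -\Delta_Nu\le f:=\lam He^u\ \text{ in }\Om,\qquad -\Delta_Nu=f\ \text{ in }D.
\]
Its \emph{mass} is $\int_\Om f$. A solution of \eqref{maineq} is an $\Om$-solution with $\lam=\rho/M(u)$.

Test with $\psi\min\{u/\delta,1\}$, where $0\le\psi\in C_c^\infty(\R^N)$, and let $\delta\to0$. This shows that $-\Delta_Nu\le f\mathbf 1_\Om$ in $\R^N$. So $u$ is bounded by \ref{R1}. By \ref{R2} it is $C^1$ in $D\setminus P$, and up to $\pa\Om$ if $D=\Om$.

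Suppose the mass is at most $\rho$. Testing with $1-(1+u)^{-1/2}$ gives
\be\label{eq:energy}
\int_\Om\frac{|\nabla u|^N}{(1+u)^{3/2}}\d x\le2\rho.
\ee
Thus $(1+u)^{1-3/(2N)}-1$ is bounded in $E$. This function vanishes on a fixed fraction of every ball $B_\ell(p)$ with $p\in\pa\Om$ and $\ell\le1$. The Sobolev--Poincar\'e inequality therefore gives, for all such balls and all $b<\infty$,
\be\label{eq:Lb}
\norm u_{L^1(\Om)}\le C(\rho,\Om),\qquad \int_{B_\ell(p)}(1+u)^b\d x\le C(\rho,\Om,b)\,\ell^N.
\ee

The Pohozaev identity is expressed through the trace-free tensor
\[
T(\nabla u)=|\nabla u|^{N-2}\nabla u\otimes\nabla u-\tfrac1N|\nabla u|^N\Id.
\]

\begin{lem}\label{lem:poho}
Let $u$ be a $D$-solution and let $X\in C^1(\bOm;\R^N)$ vanish on $P$. If $D\ne\Om$, assume $\supp X\subset D$. Then
\be\label{eq:poho}
\int_\Om f\,(\dv X+X\cdot\nabla\ln H)\d x+\int_\Om T(\nabla u):\nabla X\d x=\int_{\pa\Om}\Big(f+\frac{N-1}N|\nabla u|^N\Big)X\cdot\nu\d S.
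\ee
\end{lem}

\begin{proof}
First let $X$ have compact support in $D\setminus P$. With $f$ held fixed, $u$ minimizes the convex functional $\int(\frac1N|\nabla w|^N-fw)$ under perturbations compactly supported in $D$. Differentiating along $w=u\circ(\Id+sX)$ at $s=0$ gives $\int T(\nabla u):\nabla X=\int fX\cdot\nabla u$. Since $f\nabla u=\nabla f-f\nabla\ln H$, this means that
\[
\dv\big(T(\nabla u)+f\Id\big)=f\nabla\ln H\quad\text{in }D\setminus P.
\]
The tensor and its divergence are continuous there. If $D=\Om$, they are continuous up to $\pa\Om$, where $T(\nabla u)\nu=\frac{N-1}N|\nabla u|^N\nu$. The divergence theorem gives \eqref{eq:poho} when $X$ vanishes near $P$. In general $|X|\le C|x-p_i|$, so cutting $X$ off in $B_\delta(p_i)$ costs at most $C\int_{B_\delta(p_i)}(|\nabla u|^N+f)$. This tends to zero with $\delta$.
\end{proof}

\subsection{Local analysis at small mass}

One scale-invariant estimate will serve at ordinary, singular and boundary points. Its proof is the standard point selection argument. Put
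\[
\omega(x,\ell)=\ell^N(|x|+\ell)^{N\al}.
\]

\begin{lem}\label{lem:small}
Let $\al$ range over a compact subset of $(-1,\infty)$. There are $\eps_0,C>0$, depending only on this set and on $N$, with the following property. If $v\in W^{1,N}\cap L^\infty(B_R(x_0))$ satisfies
\[
-\Delta_Nv\le2|x|^{N\al}e^v\ \text{ in }B_R(x_0),\qquad\int_{B_R(x_0)}|x|^{N\al}e^v\d x\le\eps_0,
\]
then $e^v\omega(x_0,R)\le C$ almost everywhere in $B_{R/2}(x_0)$.
\end{lem}

\begin{proof}
The function $\omega(x,\ell)$ is continuous in $\ell$ and tends to zero as $\ell\to0$. Moreover, $\omega(x',\ell')$ is comparable to $\omega(x,\ell)$ when $|x-x'|\le\ell$ and $\ell/2\le\ell'\le2\ell$. Let $d(x)=R-|x-x_0|$. It suffices to bound
\[
\Theta=\operatorname*{ess\,sup}_{x\in B_R(x_0)}e^{v(x)}\omega(x,d(x)).
\]
Choose a Lebesgue point $y$ of $v$ with $e^{v(y)}\omega(y,d(y))\ge\Theta/2$. Then $v\le v(y)+C$ almost everywhere in $B_{d(y)/2}(y)$. If $e^{v(y)}\omega(y,d(y)/2)\le1$, we are done.

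Otherwise, pick $\ell<d(y)/2$ with $e^{v(y)}\omega(y,\ell)=1$. For $\xi\in B_1$ set
\[
w(\xi)=v(y+\ell\xi)-v(y),\qquad g(\xi)=\Big(\frac{|y+\ell\xi|}{|y|+\ell}\Big)^{N\al}.
\]
Then $-\Delta_Nw\le2ge^w\le Cg$ and $\int_{B_1}ge^w\le\eps_0$. Treating $|y|\ge2\ell$ and $|y|<2\ell$ separately, we see that $\norm g_{L^\kappa(B_1)}+\norm{\ln g}_{L^1(B_1)}\le C$. For $k>0$ we have $(w+k)^+\le e^kge^w+|\ln g|$. Hence \ref{R1}, applied to $w+k$, gives
\[
k\le C_1(e^k\eps_0+1),
\]
with $C_1$ independent of $k$. This is false for $k=3C_1$ and $\eps_0=e^{-k}$.
\end{proof}

We always take $\eps_0$ for a compact set that contains $0$ and all the exponents under consideration. It does not depend on $h$.

\subsection{Concentration masses}

Let $u_j$ be $D$-solutions with coefficients $\lam_j$, weights $H_j\to H$, and masses at most $\rho$. Write $f_j=\lam_jH_je^{u_j}$. Since $u_j\ge0$, the $\lam_j$ are bounded. Along a subsequence,
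\[
\lam_j\to\lam_\infty\ge0,\qquad f_j\d x\weak\mu\ \text{ on }\bOm.
\]
We call $\mu$ a \emph{limit measure} and denote its set of atoms by $S$.

\begin{prop}\label{prop:blowup}
In this situation the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em,itemsep=2pt]
\item Every atom has mass at least $\eps_0$. The sequence $u_j$ is bounded in $L^\infty_{loc}(\bOm\setminus S)$. If $S=\varnothing$, it is bounded in $E$.
\item If $\lam_\infty=0$, then $\mu$ is carried by $S$, and for every $\delta>0$,
\be\label{eq:away}
\limsup_{j\to\infty}\int_{\{x\in\Om:\,\dist(x,S)\ge\delta\}}|\nabla u_j|^N\d x\le C_\delta.
\ee
Here $C_\delta$ depends only on $\delta$, $\rho$, $\Om$ and a lower bound for the exponents.
\item If $D=\Om$, then $S\cap\pa\Om=\varnothing$.
\item If $p\in S\cap D$, then $\lam_\infty=0$ and $\mu(\{p\})=c_N(1+\al(p))^{N-1}$.
\end{enumerate}
\end{prop}

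\begin{proof}
\textbf{Step 1:} Estimates away from the atoms.

Let $p\in\bOm$ with $\mu(\{p\})<\eps_0$, and let $\al_j(p)$ be the exponent of $H_j$ at $p$. For small $R$ and large $j$ there are constants $0<b_j\le C\lam_j$ with
\[
b_j|x-p|^{N\al_j(p)}\le\lam_jH_j\le2b_j|x-p|^{N\al_j(p)}\quad\text{in }\Om\cap B_R(p).
\]
Lemma~\ref{lem:small}, with the origin at $p$, applies to $u_j+\ln b_j$ on $B_R(p)$. If $p\in\pa\Om$, the part of the ball outside $\Om$ adds only $O(R^N)$ to the integral in that lemma. Thus $f_j$ is bounded in $L^\kappa$ near $p$, so $p\notin S$. By \ref{R1} and \eqref{eq:Lb}, $u_j$ is bounded near $p$. Together with \eqref{eq:energy}, this proves (i).

If $\lam_\infty=0$, it follows that $f_j\to0$ in $L^\kappa_{loc}(\bOm\setminus S)$. Apply \ref{R1} on balls of radius $\delta/2$ centered in $\{\dist(\cdot,S)\ge\delta\}$. The upper limit of the supremum of $u_j$ on this set is at most $C\delta^{-N}\sup_j\norm{u_j}_{L^1}$. Now \eqref{eq:Lb} and \eqref{eq:energy} give (ii).

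\textbf{Step 2:} The boundary.

Let $D=\Om$ and $p\in\pa\Om$. Choose $R<1$ such that $\overline{B_R(p)}\cap(S\cup P)\subset\{p\}$ and $\nu\cdot\nu(p)\ge1/2$ on $\pa\Om\cap B_R(p)$. Use \eqref{eq:poho} with $X=\eta\,\nu(p)$, where $0\le\eta\in C_c^\infty(B_R(p))$ equals one on $B_{R/2}(p)$. Since $\nabla X$ is supported away from $S$, the left side is bounded by (i) and \eqref{eq:energy}. Hence
\be\label{eq:flux}
\int_{\pa\Om\cap B_{R/2}(p)}|\nabla u_j|^N\d S\le C.
\ee
For $\delta<R/2$, let $\zeta$ be the logarithmic cutoff that equals one on $B_{\delta^2}(p)$ and vanishes outside $B_\delta(p)$. Between these balls, $|\nabla\zeta|=(|x-p|\,|\ln\delta|)^{-1}$. Multiplying the equation by $\zeta$ gives
\[
\int_\Om f_j\zeta\d x\le\int_\Om|\nabla u_j|^{N-1}|\nabla\zeta|\d x+\int_{\pa\Om\cap B_\delta(p)}|\nabla u_j|^{N-1}\d S.
\]
The last term is at most $C\delta^{(N-1)/N}$ by \eqref{eq:flux}. For the other term, H\"older's inequality and \eqref{eq:energy} give the bound
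\[
C\Big(\int_\Om(1+u_j)^{3(N-1)/2}|\nabla\zeta|^N\d x\Big)^{1/N}\le C|\ln\delta|^{(1-N)/N}.
\]
Here we used \eqref{eq:Lb} on each of the $O(|\ln\delta|)$ dyadic annuli that cover $\supp\nabla\zeta$. Letting $j\to\infty$ and then $\delta\to0$, we get $\mu(\{p\})=0$.

\textbf{Step 3:} The limiting coefficient.

Let $p\in S\cap D$. Assume $p=0$, and write $\al=\al(0)$ and $\si=\mu(\{0\})>0$. Choose $R$ so small that $\overline{B_{2R}}\subset D$ contains no other point of $S\cup P$. By (i) and \ref{R2}, a subsequence of $u_j$ converges in $C^1_{loc}(B_{2R}\setminus\{0\})$ to some $U\ge0$. In the punctured ball, $-\Delta_NU=F:=\lam_\infty He^U$ and $\mu=F\d x$. In particular, $F$ is integrable.

Use \eqref{eq:poho} with $X=\eta(|x|)x$. Let $\eta$ tend to the indicator of $[0,\ell)$, and then let $j\to\infty$. For $0<\ell<R$ we obtain
\be\label{eq:sphere}
N(1+\al)\mu(B_\ell)+O(\ell)=\ell\int_{\pa B_\ell}\Big(F+|\nabla U|^{N-2}(\pa_\nu U)^2-\frac1N|\nabla U|^N\Big)\d S.
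\ee
Divide by $\ell$ and integrate over $(\delta,R/2)$. With $C$ independent of $\delta$, this gives
\be\label{eq:lower}
\frac{N-1}N\int_{B_{R/2}\setminus B_\delta}|\nabla U|^N\d x\ge N(1+\al)\si\ln\frac1\delta-C.
\ee

Suppose that $\lam_\infty>0$. The integral of $F$ over $B_{|x|/2}(x)$ tends to zero as $x\to0$. Lemma~\ref{lem:small} on these balls, applied to $U$ plus a constant, gives $|x|^{N(1+\al)}e^{U(x)}\le C$. Therefore
\[
U<k:=N(1+\al)\ln\frac1\delta+C\quad\text{on }\overline{B_R}\setminus B_\delta.
\]
Test the equation of $u_j$ with $\eta\min\{u_j,k\}$, where $\eta\in C_c^\infty(B_R)$, $0\le\eta\le1$, and $\eta=1$ on $B_{R/2}$. Letting $j\to\infty$ yields
\[
\int_{B_{R/2}\setminus B_\delta}|\nabla U|^N\d x\le k\mu(B_R)+\int U|\nabla U|^{N-1}|\nabla\eta|\d x.
\]
The last integral does not depend on $\delta$. Comparing with \eqref{eq:lower} as $\delta\to0$, we find $N\si\le(N-1)\mu(B_R)$. This is false for small $R$. Hence $\lam_\infty=0$.

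\textbf{Step 4:} The mass of an atom.

Now $F=0$, and \ref{R3} applies to $U$. Integrating the equation of $u_j$ over $B_\ell$ and passing to the limit gives $\si=-\int_{\pa B_\ell}|\nabla U|^{N-2}\pa_\nu U$. Let $\ell\to0$ here and in \eqref{eq:sphere}. Then
\[
\si=S_Na^{N-1},\qquad N(1+\al)\si=\frac{N-1}NS_Na^N.
\]
Thus $a=\frac{N^2}{N-1}(1+\al)$, which proves (iv).
\end{proof}

\begin{thm}\label{thm:compact}
If $\rho\notin\Sigma_H$, the solutions of \eqref{maineq} are bounded in $E\cap L^\infty(\Om)$.
\end{thm}

\begin{proof}
An unbounded sequence has a limit measure with $S\ne\varnothing$, by Proposition~\ref{prop:blowup}(i). Parts (ii)--(iv) then give $\rho=\mu(\bOm)\in\Sigma_H$.
\end{proof}

\subsection{Location of the concentration points}

The constants $\eps_0$ and $C_\delta$ do not depend on $h$. This lets us control the position of the atoms by choosing a steep weight.

\begin{lem}\label{lem:steep}
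Let $\Gamma\subset\bOm\setminus P$ be compact, with $\Gamma\subset D$ if $D\ne\Om$. Let $H$ range over a compact family of weights, and $\phi$ over a compact subset of $C^1(\bOm)$. Assume that each $\phi$ satisfies
\[
\nabla\phi\ne0\ \text{ on }\Gamma,\qquad\pa_\nu\phi>0\ \text{ on }\Gamma\cap\pa\Om.
\]
Given $\rho$, there is $t_0$ with the following property. If $\lam_\infty=0$ and the limiting weight is $He^{-t\phi}$ with $t\ge t_0$, then $S\cap\Gamma=\varnothing$.
\end{lem}

\begin{proof}
By compactness there are $\delta,c>0$ such that, for every $p\in\Gamma$ and every $\phi$, the vector $\xi=\nabla\phi(p)$ satisfies
\[
\xi\cdot\nabla\phi\ge c\ \text{ in }\bOm\cap B_\delta(p),\qquad\xi\cdot\nu\ge0\ \text{ on }\pa\Om\cap B_\delta(p).
\]
We may assume that $B_{2\delta}(p)$ misses $P$, and that it lies in $D$ if $D\ne\Om$.

Suppose that $p\in S\cap\Gamma$, and fix an integer $n>\rho/\eps_0$. Since $\#S<n$, one of the shells
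\[
\{(i-1)\delta/n<|x-p|<i\delta/n\},\qquad1\le i\le n,
\]
contains no atom. Let $\eta$ be a radial cutoff that decreases from one to zero across the middle third of this shell, with $|\nabla\eta|\le Cn/\delta$. For $X=\eta\xi$, the right side of \eqref{eq:poho} is nonnegative. Letting $j\to\infty$ and using \eqref{eq:away}, we obtain
\[
tc\,\eps_0\le t\int\eta\,\xi\cdot\nabla\phi\d\mu\le C\big(\rho+C_{\delta/(3n)}\big).
\]
The right side is independent of $t$.
\end{proof}

\section{Degree and localization}\label{sec:3}

\subsection{The degree series}

We first connect the Dirichlet problems on $\Om$ and on $D$. Let $\tau\in[0,1]$ and $0\le g\in L^b(\Om)$, $b>1$. Define $G_\tau g$ as the unique minimizer of
\[
\int_\Om\Big(\frac1N|\nabla w|^N-gw\Big)\d x\quad\text{over}\quad\{w\in E:\ w\le\tau Gg\ \text{ a.e. in }\Om\setminus D\}.
\]
For $D=\Om$ there is no constraint and $G_\tau=G$.

\begin{lem}\label{lem:obstacle}
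The function $u=G_\tau g$ is nonnegative and satisfies $-\Delta_Nu\le g$ in $\Om$, with equality in $D$. It depends continuously in $E$ on $(\tau,g)\in[0,1]\times L^b(\Om)$. Moreover, $G_1g=Gg$, and $G_0g$ is the solution of the Dirichlet problem in $D$, extended by zero.
\end{lem}

\begin{proof}
Since $Gg\ge0$, the function $u^+$ satisfies the constraint, and it does not increase the functional. Hence $u=u^+$. The competitors $u-\psi$ with $0\le\psi\in E$, and $u\pm\psi$ with $\psi\in C_c^\infty(D)$, give the inequality and the equation. For $\tau=1$ the free minimizer satisfies the constraint. For $\tau=0$ we have $u=0$ outside $D$, so $u\in W^{1,N}_0(D)$.

For continuity, let $\tilde u=G_{\tilde\tau}\tilde g$ and $v=\tau Gg-\tilde\tau G\tilde g$. Then $\tilde u+v$ is a competitor for $u$, and $u-v$ is a competitor for $\tilde u$. Adding the two variational inequalities gives
\[
\langle\Delta_N\tilde u-\Delta_Nu-(g-\tilde g),\ u-\tilde u-v\rangle\le0.
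\]
Comparison with the competitor $0$ bounds $u$ and $\tilde u$ in $E$. As $(\tilde\tau,\tilde g)\to(\tau,g)$ we have $v\to0$ in $E$, and \eqref{eq:mono} gives $\tilde u\to u$.
\end{proof}

Let $L$ be a compact map, and let $\F$ be a compact and relatively open subset of its fixed point set. We write $\ind(L,\F)$ for the Leray--Schauder degree of $\Id-L$ on a small neighborhood of $\F$; see \cite{GD03}. This index is additive in $\F$ and multiplicative for product maps. It is unchanged when $L$ is restricted to a closed subspace containing its range. It is constant along a compact homotopy, provided the sets $\F$ together form a compact and relatively open subset of the set of all pairs (parameter, fixed point).

Fix a nonresonant $\rho=c_Nr$, and let
\[
\Lambda=\{s\in\{0\}\cup c_N^{-1}\Sigma_H:\ s<r\}.
\]
This set is finite. We consider only compact families of weights along which $\rho$ is nonresonant and $\Lambda$ is constant. A \emph{series} is a finite sum $\sum a_sz^s$ with $a_s\in\mathbb Z$ and $s\ge0$. All series are taken modulo the powers $z^s$ with $s\ge r$. In particular, $1-z$ is invertible.

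Let $A$ be an open set with $\overline A\subset D$, or let $A=D=\Om$. Fix $0<\eps<\eps_0$. For $\lam>0$ and $\tau\in[0,1]$, set $f_u=\lam He^u$ and $L(u)=G_\tau f_u$. The map $L$ is compact, jointly with its parameters. Define
\be\label{eq:F}
\F=\Big\{u\in E:\ L(u)=u,\quad\int_\Om f_u\d x\le\rho,\quad\int_{\Om\setminus A}f_u\d x\le\eps\Big\}.
\ee
The elements of $\F$ are $D$-solutions. Consider a sequence of them, with varying $\lam$, $\tau$ and $H$. Since $\eps<\eps_0$, the atoms of any limit measure lie in $\overline A$. They therefore lie in $D$; when $A=\Om$ this is Proposition~\ref{prop:blowup}(iii). So part (iv) of that proposition applies to every atom. In particular, $\F$ is uniformly bounded in $E$ as long as $\lam$ stays away from zero.

We say that $A$ \emph{isolates} the family of weights if no such limit measure with $\lam_\infty=0$ has an atom on $\pa A$. This is automatic for $A=\Om$. If $A$ isolates the family, Proposition~\ref{prop:blowup} gives
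\be\label{eq:windows}
\int_{\Om\setminus A}f_u\d x\to0,\qquad\dist\Big(c_N^{-1}\int_\Om f_u\d x,\ \Lambda\Big)\to0\qquad\text{as }\lam\to0,
\ee
uniformly in $u\in\F$, $\tau$ and $H$.

Thus, for small $\lam$, both inequalities in \eqref{eq:F} are strict on $\F$, and decreasing $\eps$ does not change $\F$. Moreover, $\F$ splits into sets $\F^s$, $s\in\Lambda$, on which the mass is close to $c_Ns$. Each $\F^s$ is compact and relatively open in the fixed point set, also jointly with the parameters. We define
\[
Z(\Om,A,H)=\sum_{s\in\Lambda}\ind(L,\F^s)\,z^s,\qquad Z(\Om,H)=Z(\Om,\Om,H).
\]
By homotopy invariance, this series is independent of the small $\lam$ and of $\tau$, and it is constant along paths in the family. Taking $\tau=1$ shows that it does not depend on $D$. The coefficient of $z^s$ in $Z(\Om,H)$ is the same for all nonresonant $r>s$.

The constant term is always $1$. Indeed, $\F^0$ stays bounded as $\lam\to0$, by Proposition~\ref{prop:blowup}(i), so the homotopy extends to $\lam=0$, where $L=0$. Consequently,
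\be\label{eq:trivial}
Z(\Om,A,H)=1\quad\text{if all limit measures with $\lam_\infty=0$ vanish.}
\ee

\begin{lem}\label{lem:gelfand}
The degree $d_\rho(\Om,H)$ is the sum of the coefficients of $Z(\Om,H)$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:compact}, we can fix a small $\lam$ such that $\lam<\rho/M(u)$ for every solution of \eqref{maineq}. For $\theta\ge\lam$ let
\[
K_\theta(u)=G\big(\min\{\theta,\rho/M(u)\}He^u\big).
\]
A fixed point of $K_\theta$ is an $\Om$-solution with mass at most $\rho$ and coefficient at least $\lam$. So all these fixed points, and all solutions of \eqref{maineq}, lie in one ball $B_R^E$. On the closure of this ball $M$ has a positive lower bound, and hence $K_\theta=K_{\rho,H}$ there for large $\theta$.

By the choice of $\lam$, the fixed points of $K_\lam$ lie in the open set $\{\lam M(u)<\rho\}$. On this set $K_\lam=L$. Therefore $d_\rho(\Om,H)=\ind(L,\F)=\sum_s\ind(L,\F^s)$.
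\end{proof}

\subsection{The product formula}

Let $\phi\in C^2(\bOm)$, and let $A=\Om$ or $A\Subset\Om$. We call $\phi$ \emph{admissible} for $A$ if $\pa A\cap P=\varnothing$, $\nabla\phi\ne0$ on $\pa A$, and, in the case $A=\Om$, $\pa_\nu\phi>0$ on $\pa\Om$. Apply Lemma~\ref{lem:steep} with $\Gamma=\pa A$. It shows that $A$ isolates the weights $He^{-t\phi}$, for $t$ in any compact subset of $[t_0,\infty)$. Hence
\[
Z(\Om,A,H,\phi):=Z(\Om,A,He^{-t\phi})
\]
is independent of large $t$. By the uniformity in that lemma, it is constant along paths of pairs $(H,\phi)$ with $\phi$ admissible. For $A=\Om$ we can also decrease $t$ to zero, so
\be\label{eq:global}
Z(\Om,\Om,H,\phi)=Z(\Om,H).
\ee

For $0\le k\le N$ let $Q_k(x)=-x_1^2-\dots-x_k^2+x_{k+1}^2+\dots+x_N^2$. The \emph{local factors} are
\[
Z_{k,\al}=Z(B_2,B_1,|x|^{N\al},Q_k).
\]
They are defined for $\al\in\{0,\al_1,\dots,\al_m\}$, because $\rho$ is also nonresonant for these weights.

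\begin{prop}\label{prop:product}
Let $\phi$ be admissible for $A$. Suppose that the set $\mathcal C$ of its critical points in $A$ contains $P\cap A$, and that each $p\in\mathcal C$ is nondegenerate, with Morse index $k(p)$. Then
\[
Z(\Om,A,H,\phi)=\prod_{p\in\mathcal C}Z_{k(p),\al(p)}.
\]
\end{prop}

\begin{proof}
\textbf{Step 1:} Restriction to small balls.

The set $\mathcal C$ is finite. Choose $\delta>0$ so small that the balls $B_{2\delta}(p)$, $p\in\mathcal C$, have disjoint closures contained in $A$. Let $A'=\bigcup_pB_\delta(p)$. Apply Lemma~\ref{lem:steep} with $D=\Om$ and $\Gamma=\overline A\setminus A'$. For large $t$, all limit measures with $\lam_\infty=0$ that arise from $\F$ are carried by $A'$. If $\mathcal C=\varnothing$, the claim follows from \eqref{eq:trivial}. Otherwise, the sets \eqref{eq:F} for $A$ and for $A'$ coincide when $\lam$ is small. So we may replace $A$ by $A'$.

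\textbf{Step 2:} Decoupling.

Now let $D=\bigcup_pB_{2\delta}(p)$, and fix a large $t$. By Lemma~\ref{lem:steep} with $\Gamma=\pa A'$, the set $A'$ isolates $He^{-t\phi}$ for this $D$ as well. We may thus compute the series at $\tau=0$. There $L$ takes its values in the closed subspace
\[
W^{1,N}_0(D)=\prod_{p\in\mathcal C}W_0^{1,N}(B_{2\delta}(p)).
\]
On this subspace it is the product of the maps $L_p$ of the individual balls. Let $\F_p^s$ be the sets associated with $B_\delta(p)\subset B_{2\delta}(p)$, and take $t$ large enough for these pairs too.

For $u\in W^{1,N}_0(D)$, the mass outside $D$ is $O(\lam)$. Apply \eqref{eq:windows} to $\Om$ and to each ball. For small $\lam$ it shows that $\F^s$ is the disjoint union of the products $\prod_p\F_p^{s_p}$ with $\sum_ps_p=s$. The restriction, sum and product properties of the index give
\[
Z(\Om,A',H,\phi)=\prod_{p\in\mathcal C}Z\big(B_{2\delta}(p),B_\delta(p),H,\phi\big).
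\]

\textbf{Step 3:} Normalization of each factor.

On $B_{2\delta}(p)$ write $H=V|x-p|^{N\al(p)}$, and deform $V$ linearly to $1$. Next deform $\phi$ linearly to the quadratic term of its Taylor expansion at $p$. If $\delta$ was chosen small, no critical point appears on $\pa B_\delta(p)$. The nondegenerate quadratic forms of a given index form a path connected set, so we can continue to $Q_{k(p)}(x-p)$. Finally, the substitution $x=p+\delta y$ preserves the masses and only multiplies $\lam$ and $t$ by constants. The factor at $p$ is therefore $Z_{k(p),\al(p)}$.
\end{proof}

\subsection{Local factors}

Apply \eqref{eq:global} and Proposition~\ref{prop:product} on the unit ball with $\phi=|x|^2$. This gives
\be\label{eq:ball}
Z_{0,\al}=Z(B_1,|x|^{N\al}).
\ee
Throughout the rest of the paper, $\beta=(1+\al)^{N-1}$.

\begin{lem}\label{lem:ball}
The series $Z_{0,\al}$ contains no power $z^s$ with $s>\beta$. If $r>\beta$, its coefficients add up to zero. In particular, $Z_{0,\al}=1-z^\beta$ for $\al\le0$.
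\end{lem}

\begin{proof}
Let $u$ solve $-\Delta_Nu=\lam|x|^{N\al}e^u$ in $B_1$ with zero boundary values, and let $\si$ be its mass. Then $\si=\int_{\pa B_1}|\nabla u|^{N-1}$. By \eqref{eq:poho} with $X=x$ and H\"older's inequality,
\[
N(1+\al)\si>\frac{N-1}N\int_{\pa B_1}|\nabla u|^N\d S\ge\frac{N-1}NS_N^{-1/(N-1)}\si^{N/(N-1)}.
\]
Hence $\si<c_N\beta$. So $\F^s$ is empty for $s>\beta$, and the degree vanishes for $r>\beta$. The first two claims follow from \eqref{eq:ball} and Lemma~\ref{lem:gelfand}. If $\al\le0$, the only element of $\Lambda$ below $\beta$ is $0$, and the constant term is $1$.
\end{proof}

\begin{lem}\label{lem:regular}
For $0\le k\le N$ we have $Z_{k,0}=(1-z)^{(-1)^k}$.
\end{lem}

\begin{proof}
The case $k=0$ is contained in Lemma~\ref{lem:ball}. For $k<N$, let $Q$ be a nondegenerate quadratic form of index $k$ in $x_2,\dots,x_N$, and set
\[
\phi_\theta(x)=\tfrac13x_1^3-\theta x_1+Q(x_2,\dots,x_N),\qquad-1\le\theta\le1.
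\]
All critical points of these functions lie in $\overline{B_1}$. So $Z(B_3,B_2,1,\phi_\theta)$ does not depend on $\theta$. The function $\phi_{-1}$ has no critical point, while $\phi_1$ has exactly two, which are nondegenerate with indices $k$ and $k+1$. Proposition~\ref{prop:product} gives $Z_{k,0}Z_{k+1,0}=1$.
\end{proof}

\begin{lem}\label{lem:max}
If $\al>0$ and $r<\beta$, then $Z_{N,\al}=1$.
\end{lem}

\begin{proof}
Here $\Lambda$ consists of the integers in $[0,r)$. This remains true as $\al$ increases, and $\rho$ stays nonresonant. So $Z_{N,\al}$ does not change, and we may take $\al$ as large as we wish.

The weight defining $Z_{N,\al}$ is $|x|^{N\al}e^{t|x|^2}$ on $B_2$. Let $\mu$ be a limit measure with $\lam_\infty=0$ that arises from $\F$. It is carried by $\overline{B_1}$. Fix $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_{4/3}$, and use \eqref{eq:poho} with $X=\eta x$. Since $T$ is trace-free, $T(\nabla u_j):\nabla X$ vanishes on $B_{4/3}$. By \eqref{eq:away},
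\[
\int\big(N(1+\al)+2t|x|^2\big)\d\mu\le C,
\]
where $C$ depends only on $N$ and $\rho$. Every atom has mass at least $c_N$. Hence $\mu=0$ once $N(1+\al)c_N>C$, and \eqref{eq:trivial} applies.
\end{proof}

\section{Proof of the main result}\label{sec:4}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
\textbf{Step 1:} The Euler characteristic.

Choose any $k_1,\dots,k_m\in\{0,N\}$. Take a smooth function on $\bOm$ that equals $Q_{k_i}(x-p_i)$ near each $p_i$ and has positive normal derivative on $\pa\Om$. A generic small perturbation, supported away from $P\cup\pa\Om$, makes it a Morse function $\phi$. Since $\nabla\phi$ points outward, the Poincar\'e--Hopf theorem \cite[\S6]{Mi65t} gives
\[
\sum_{p\in\mathcal C}(-1)^{k(p)}=\chi(\Om).
\]
By \eqref{eq:global}, Proposition~\ref{prop:product} and Lemma~\ref{lem:regular},
\be\label{eq:master}
Z(\Om,H)=(1-z)^{\chi(\Om)-\sum_i(-1)^{k_i}}\prod_{i=1}^mZ_{k_i,\al_i}.
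\ee

\textbf{Step 2:} The factor of a singular point.

We claim that $Z_{0,\al}=g_\al(z)$, with $g_\al$ as in \eqref{eq:g}. For $\al\le0$ this is Lemma~\ref{lem:ball}. Let $\al>0$, and suppose first that $r<\beta$. Apply \eqref{eq:master} to the unit ball with the weight $|x|^{N\al}$ and $k_1=N$. By \eqref{eq:ball} and Lemma~\ref{lem:max},
\be\label{eq:below}
Z_{0,\al}=(1-z)^{1-(-1)^N}=\begin{cases}1&\text{if $N$ is even},\\1-2z+z^2&\text{if $N$ is odd}.\end{cases}
\ee
This agrees with $g_\al$ in all powers below $\beta$.

Now let $r>\beta$. The coefficients of $Z(B_1,|x|^{N\al})$ do not depend on the truncation level. Using \eqref{eq:below} at a nonresonant level just below $\beta$, we see that $Z_{0,\al}$ and $g_\al$ still agree in all powers below $\beta$. By Lemma~\ref{lem:ball} and \eqref{eq:g}, neither contains a power above $\beta$, and the coefficients of each add up to zero. So their coefficients of $z^\beta$ agree too. This proves the claim.

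\textbf{Step 3:} Conclusion.

Take all $k_i=0$ in \eqref{eq:master}. By Step~2, $Z(\Om,H)$ is the series \eqref{eq:series}. By Lemma~\ref{lem:gelfand}, the degree is the sum of its coefficients with exponent less than $r$. It remains to expand the product. We have
\[
(1-z)^{\chi(\Om)-m}=\sum_{\ell\ge0}(-1)^\ell\binom{\chi(\Om)-m}{\ell}z^\ell,\qquad\prod_i(1-z^{\beta_i})=\sum_I(-1)^{|I|}z^{\beta_I}.
\]
For even $N$ the second product runs over all indices, and we obtain \eqref{eq:even}. For odd $N$ it runs over $I_-$, and the remaining factor is
\[
\prod_{j\in I_+}\big(1-2z+z^{\min\{\beta_j,2\}}\big)=\sum_{J\subset I_+}\ \sum_{k=0}^{|I_+|-|J|}(-2)^k\binom{|I_+|-|J|}{k}z^{\,k+\sum_{j\in J}\min\{\beta_j,2\}}.
\]
This gives \eqref{eq:odd}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHWZ26}
M. Ahmedou, Z. Hu, H. Wang, and L. Zhang, Weighted barycenter sets and singular $N$-mean field equations with arbitrary exponents, preprint (2026), arXiv:2611.38869.

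\bibitem{ATW26}
M. Ahmedou, Z. Tang, and H. Wang, Topological degree for singular $N$-mean field equations, preprint (2026), arXiv:2610.20281.

\bibitem{CLMP92}
E. Caglioti, P.-L. Lions, C. Marchioro, and M. Pulvirenti, A special class of stationary flows for two-dimensional Euler equations: A statistical mechanics description, \emph{Comm. Math. Phys.} \textbf{143} (1992), 501--525.

\bibitem{CL02}
C.-C. Chen and C.-S. Lin, Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces, \emph{Comm. Pure Appl. Math.} \textbf{55} (2002), 728--771.

\bibitem{CL03}
C.-C. Chen and C.-S. Lin, Topological degree for a mean field equation on Riemann surfaces, \emph{Comm. Pure Appl. Math.} \textbf{56} (2003), 1667--1727.

\bibitem{CL15}
C.-C. Chen and C.-S. Lin, Mean field equation of Liouville type with singular data: Topological degree, \emph{Comm. Pure Appl. Math.} \textbf{68} (2015), 887--947.

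\bibitem{D83}
E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} \textbf{7} (1983), 827--850.

\bibitem{EM15}
P. Esposito and F. Morlando, On a quasilinear mean field equation with an exponential nonlinearity, \emph{J. Math. Pures Appl.} \textbf{104} (2015), 354--382.

\bibitem{GD03}
A. Granas and J. Dugundji, \emph{Fixed Point Theory}, Springer, New York, 2003.

\bibitem{HWZ26}
Z. Hu, H. Wang, and L. Zhang, Degree formulas for singular Toda systems of Keller--Segel type on Riemann surfaces with boundary, preprint (2026), arXiv:2612.00743.

\bibitem{KV86}
S. Kichenassamy and L. V\'eron, Singular solutions of the $p$-Laplace equation, \emph{Math. Ann.} \textbf{275} (1986), 599--615; erratum, \textbf{277} (1987), 352.

\bibitem{L99}
Y. Y. Li, Harnack type inequality: The method of moving planes, \emph{Comm. Math. Phys.} \textbf{200} (1999), 421--444.

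\bibitem{Lb88}
G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} \textbf{12} (1988), 1203--1219.

\bibitem{M08}
A. Malchiodi, Morse theory and a scalar field equation on compact surfaces, \emph{Adv. Differential Equations} \textbf{13} (2008), 1109--1129.

\bibitem{MZ97}
J. Mal\'y and W. P. Ziemer, \emph{Fine Regularity of Solutions of Elliptic Partial Differential Equations}, Mathematical Surveys and Monographs, vol.~51, American Mathematical Society, Providence, 1997.

\bibitem{Mi65h}
J. Milnor, \emph{Lectures on the $h$-Cobordism Theorem}, Princeton University Press, Princeton, 1965.

\bibitem{Mi65t}
J. Milnor, \emph{Topology from the Differentiable Viewpoint}, University Press of Virginia, Charlottesville, 1965.

\bibitem{S64}
J. Serrin, Local behavior of solutions of quasi-linear equations, \emph{Acta Math.} \textbf{111} (1964), 247--302.

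\bibitem{To84}
P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, \emph{J. Differential Equations} \textbf{51} (1984), 126--150.

\bibitem{Tr67}
N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, \emph{J. Math. Mech.} \textbf{17} (1967), 473--483.

\bibitem{W82}
E. Witten, Supersymmetry and Morse theory, \emph{J. Differential Geom.} \textbf{17} (1982), 661--692.

\end{thebibliography}
\end{document}
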